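\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{bbs}{The Bessenrodt--Bowman--Sutton Theorem}

\newcommand{\h}{\mathscr{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}

\begin{document}
\title{Diagonal hooks and direct summands of Specht modules at $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for the Hecke algebras of the symmetric groups at $q=-1$, in
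characteristic zero, the label of each composition factor of $S^\lambda$ is
dominated by the partition of diagonal hook lengths of $\lambda$. Together
with an explicit homomorphism, this shows that $S^{(a^m,m^b)}$ is decomposable
whenever $a-m$ and $b$ are positive and even. We deduce the decompositions
into simple modules of the two families of decomposable Specht modules found
by Bessenrodt, Bowman and Sutton, which settles their two conjectures on these
families. We also show that a Specht module whose label is not $2$-quotient
separated can have arbitrarily many direct summands.
\end{abstract}
\maketitle

\section{Introduction}
Let $\F$ be a field of characteristic zero and let $\h_n$ be the Hecke algebra
of the symmetric group $\sym n$ over $\F$ with parameter $q$. Attached to each
partition $\lambda$ of $n$ is a Specht module $S^\lambda$. These modules are
indecomposable unless $q=-1$, and we assume from now on that $q=-1$. It is a
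long-standing problem to find the decomposable Specht modules and their
summands, both here and for symmetric groups in characteristic $2$.

The first examples were labelled by hooks and are due to Murphy~\cite{Murphy};
Speyer~\cite{Speyer} treated hooks for Hecke algebras. Dodge and
Fayers~\cite{DF} and Donkin and Geranios~\cite{DG} found further families. All
of these partitions are \emph{$2$-quotient separated}: they consist of a
staircase, with horizontal dominoes added at the top right and vertical
dominoes added at the bottom left. Dodge and Fayers asked whether this
condition is necessary. Bessenrodt, Bowman and Sutton~\cite{BBS} proved that
the Specht module for $\h_n$ labelled by any such partition is semisimple, and
found its summands. They also found the first examples of a different kind.

\begin{bbs}[{\cite{BBS}, Section 6}]
For $k\geq1$ and odd $l\geq 1$, the Specht modules labelled by
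\[
\alpha_k=((k+2)^k,k^2)\qquad\text{and}\qquad
\beta_l=(l+3,(l+2)^{l-1},l^2,1)
\]
are decomposable.
\end{bbs}

The decompositions of these modules were left as conjectures (\cite{BBS},
Conjectures 6.1 and 6.2). We settle both in Theorem~\ref{main}: each module is
the direct sum of exactly two simple modules, whose labels we give.

To our knowledge, the $\alpha_k$ and $\beta_l$ provide the only published
decomposable examples which are not $2$-quotient separated. There are many
more. Theorem~\ref{thick} places the $\alpha_k$ in a three-parameter family of
`thick hooks' $(a^m,m^b)$, each having a rectangular Specht module as a
summand. Not all of these modules are semisimple (Proposition~\ref{notss}).
Theorem~\ref{square} shows that removing a hook of odd size from the corner of
a large square gives a semisimple Specht module, and that the number of
summands so obtained is unbounded. We do not obtain a complete classification,
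and our results do not answer the question of Dodge and Fayers for symmetric
groups in characteristic $2$; for recent progress there, see~\cite{Hemmer}.

The proofs have two ingredients. The first is Theorem~\ref{bound}, which holds
for every partition. James's regularisation theorem bounds the labels of the
composition factors of $S^\lambda$ from below, and Theorem~\ref{bound} bounds
them from above, with multiplicity at most one at the bound. The second is a
homomorphism, given by a single tensor, which we verify using the kernel
intersection theorem of Dipper and James. It places the extreme composition
factor of a thick hook Specht module in both the socle and the head.

\section{The Hecke algebras at $q=-1$}
We follow the conventions of~\cite{DJ}; see also~\cite{Mathas}. The algebra
$\h_n$ has basis $\{T_w\mid w\in\sym n\}$ and generators $T_1,\dots,T_{n-1}$
satisfying $(T_r-q)(T_r+1)=0$. Modules are right modules, and $M^*$ is the dual
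of $M$ with respect to $T_w\mapsto T_{w^{-1}}$. For a composition $\lambda$,
put $x_\lambda=\sum_{w\in\sym\lambda}T_w$ and $M^\lambda=x_\lambda\h_n$. As
$q=-1$, the element $y_\lambda=\sum_{w\in\sym\lambda}(-q)^{-\ell(w)}T_w$ equals
$x_\lambda$. For a partition $\lambda$ with conjugate $\lambda'$, we therefore
have
\[S^\lambda=x_\lambda T_{w_\lambda}x_{\lambda'}\h_n\subseteq M^\lambda,\]
where $w_\lambda$ takes the tableau filled in order along the rows to the
tableau filled in order down the columns.

The simple modules $D^\mu$ are labelled by the $2$-regular partitions, that is,
those with distinct parts, and are self-dual. We have $[S^\mu:D^\mu]=1$, and
$[S^\lambda:D^\mu]=0$ unless $\mu\trianglerighteq\lambda$. The module
$(S^\lambda)^*$ is the twist of $S^{\lambda'}$ by the automorphism
$T_r\mapsto q-1-T_r$. At $q=-1$ the Mullineux map is the identity, so this
twist fixes every simple module~\cite{Brundan}. Hence, for $D$ simple,
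\begin{equation}\label{headsocle}
\Hom(D,S^{\lambda'})\neq0\iff\Hom(S^\lambda,D)\neq0 .
\end{equation}

The $r$th \emph{ladder} is the set of nodes $(i,j)$ with $i+j-1=r$. Moving the
nodes of $\lambda$ as high as possible in their ladders gives a $2$-regular
partition $\lambda^R$. Its $i$th part is the number of ladders containing at
least $i$ nodes of $\lambda$.

\begin{theorem}[{\cite{James}, Theorem 6.21}]\label{reg}
We have $[S^\lambda:D^{\lambda^R}]=1$, and $[S^\lambda:D^\mu]=0$ unless
$\mu\trianglerighteq\lambda^R$.
\end{theorem}

Divide $1,\dots,n$ into consecutive \emph{blocks} of sizes
$\lambda_1,\lambda_2,\dots$. For $d\geq1$ and $1\leq t\leq\lambda_{d+1}$, let
$\sym{\lambda_d+t}$ permute block $d$ together with the first $t$ elements of
block $d+1$. Let $\sigma_{d,t}=\sum T_w$, summed over the minimal length right
coset representatives of $\sym{\lambda_d}\times\sym t$ in $\sym{\lambda_d+t}$.
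Call an element $u$ of an $\h_n$-module \emph{$\lambda$-singular} if
\[
uT_r=-u\ \text{ whenever }(r,r+1)\in\sym\lambda,\qquad
u\sigma_{d,t}=0\ \text{ for all }d,t .
\]
The next lemma is the kernel intersection theorem in dual form. For its use in
constructing homomorphisms for Hecke algebras, compare~\cite{Lyle}, Section~2.

\begin{lemma}\label{present}
The module $(S^\lambda)^*$ has a presentation with one generator $u$, the
relations being that $u$ is $\lambda$-singular.
\end{lemma}
\begin{proof}
Let $\nu$ be obtained from $\lambda$ by moving $t$ nodes from row $d+1$ to row
$d$, and let $\psi:M^\lambda\to M^\nu$ send $x_\lambda$ to
$\sum_{w\in\sym\nu\sym\lambda}T_w$. By \cite{DJ}, Theorem 7.5, $S^\lambda$ is
the intersection of the kernels of these maps. Permutation modules are
self-dual under their standard forms, and the adjoint of $\psi$ sends $x_\nu$
to $\sum_{w\in\sym\lambda\sym\nu}T_w=x_\lambda\sigma_{d,t}$. So
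$(S^\lambda)^*\cong M^\lambda/\sum_{d,t}x_\lambda\sigma_{d,t}\h_n$. Finally,
$M^\lambda$ is induced from the one-dimensional module on which each $T_r$ with
$(r,r+1)\in\sym\lambda$ acts as $-1$.
\end{proof}

We also need the branching rules. The \emph{residue} of the node $(r,c)$ is
$c-r$ modulo $2$. Restriction and induction decompose as $E_0\oplus E_1$ and
$F_0\oplus F_1$. The module $E_iS^\lambda$ has a Specht filtration with one
factor for each way of removing an $i$-node from $\lambda$, and $F_iS^\lambda$
has one with a factor for each way of adding an $i$-node. For $D$ simple, let
$\varepsilon_i(D)$ and $\varphi_i(D)$ be the largest powers of $E_i$ and $F_i$
which do not kill $D$.

Read the addable ($+$) and removable ($-$) $i$-nodes of $\mu$ from top to
bottom, and repeatedly cancel adjacent pairs $+-$. The surviving removable
nodes are \emph{normal} and the surviving addable nodes are \emph{conormal}.

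\begin{theorem}[{\cite{Ariki,Brundan,CR,GV}}]\label{branch}
Let $D=D^\mu$, $\varepsilon=\varepsilon_i(D)$ and $\varphi=\varphi_i(D)$.
\begin{enumerate}
\item The numbers of normal and conormal $i$-nodes of $\mu$ are $\varepsilon$
and $\varphi$. If $D$ is a composition factor of $S^\lambda$, then
$\varphi-\varepsilon$ is the number of addable $i$-nodes of $\lambda$ minus the
number of removable $i$-nodes.
\item If $\varepsilon>0$ then $E_iD$ has a simple socle $D'$, and
$\varepsilon_i(D')=\varepsilon-1$. If $\varphi>0$ then $F_iD$ has a simple
socle.
\item $E_i^\varepsilon D$ is a direct sum of $\varepsilon!$ copies of a simple
module. $F_i^\varphi D$ is a direct sum of $\varphi!$ copies of $D^\nu$, where
$\nu$ is obtained by adding all the conormal $i$-nodes to $\mu$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{allnodes}
Suppose that $S^\lambda$ is simple, and that $\nu$ is obtained from $\lambda$
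by removing all removable $i$-nodes or by adding all addable $i$-nodes. Then
$S^\nu$ is simple.
\end{corollary}
\begin{proof}
If $r$ nodes are removed, then $E_i^{r+1}S^\lambda=0$ and $E_i^rS^\lambda$ is
filtered by $r!$ copies of $S^\nu$. Now use Theorem~\ref{branch}(3). The other
case is the same.
\end{proof}

The last lemma of this section is part of the familiar description of the
Jantzen--Seitz partitions.

\begin{lemma}\label{odd}
If $\varepsilon_1(D^\mu)=0$ and $\varepsilon_0(D^\mu)\leq1$, then every
non-zero part of $\mu$ is odd.
\end{lemma}
\begin{proof}
The node $(1,\mu_1)$ is normal, so it has residue $0$ and $\mu_1$ is odd.
Suppose that $r$ is minimal with $\mu_r$ even and non-zero, and let $i$ be the
residue of $(r,\mu_r)$. Each of rows $1,\dots,r-1$ has exactly one addable or
removable $i$-node. The corresponding signs alternate and end with $-$. So
$(r,\mu_r)$ is a second normal node, a contradiction.
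\end{proof}

\section{Diagonal hooks and composition factors}
Let $r$ be maximal such that $\lambda_r\geq r$. The diagonal hook lengths of
$\lambda$ form a $2$-regular partition $\lambda^H$ with $r$ parts, given by
\[\lambda^H_j=\lambda_j+\lambda'_j-2j+1\qquad(1\leq j\leq r).\]
We shall bound the composition factors of $S^\lambda$ by $\lambda^H$. To do so
we construct projective modules whose characters are products of Schur
$Q$-functions.

Let $\bq$ be an indeterminate, let $\mathcal O$ be the localisation of
$\F[\bq]$ at $(\bq+1)$, and let $\h_n^{\mathcal O}$ be the Hecke algebra over
$\mathcal O$ with parameter $\bq$. Let $W^n_{\mathcal O}$ be the free
$\mathcal O$-module on the words of length $n$ in two letters $\x,\y$. Let
$T_r$ act in positions $r$ and $r+1$ by
\begin{equation}\label{rule}
\x\x\mapsto\bq\,\x\x,\qquad
\x\y\mapsto\bq\,\y\x,\qquad
\y\x\mapsto\x\y+(\bq-1)\y\x,\qquad
\y\y\mapsto-\y\y+\x\x .
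\end{equation}
This is a known solution of the Yang--Baxter equation; see~\cite{Hietarinta}.

\begin{lemma}\label{proj}
The rule \eqref{rule} makes $W^n_{\mathcal O}$ an $\h_n^{\mathcal O}$-module.
It has a filtration whose factors are induced from the trivial module for
$\sym{n-b}$ tensored with the sign module for $\sym b$, one for each
$0\leq b\leq n$. Its reduction $W^n$ modulo $\bq+1$ is a projective
$\h_n$-module.
\end{lemma}
\begin{proof}
Suppose first that the final term $\x\x$ is omitted from \eqref{rule}. The
words with $b$ letters $\y$ then span the stated induced module, generated by
$\x^{n-b}\y^b$, with its usual basis rescaled by powers of $\bq$. The omitted
term lowers $b$, so this gives the filtration once the relations are checked.

The quadratic and commutation relations are immediate. For the braid relation
we may take $n=3$, and need only compare the terms which lower $b$. Under both
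$T_1T_2T_1$ and $T_2T_1T_2$, the coefficients of $\x\x\x$ in the images of
$\x\y\y$, $\y\x\y$ and $\y\y\x$ are $\bq^2$, $\bq^2$ and $\bq^2-\bq+1$
respectively, and
\[\y\y\y\mapsto-\y\y\y+\x\x\y-\x\y\x+(\bq^2-\bq+1)\,\y\x\x .\]

At $\bq=-1$, the element $T_1+1$ has rank $2$ on the four-dimensional space
$W^2$. So $W^2$ is free over $\h_2\cong\F[X]/(X^2)$. It follows that $W^n$ is
free over the subalgebra $\h_2^{\otimes\lfloor n/2\rfloor}$ generated by
$T_1,T_3,T_5,\dots$. Since $\F$ has characteristic zero, every $\h_n$-module is
relatively projective with respect to this subalgebra (\cite{Du}, Section~2).
Hence $W^n$ is projective.
\end{proof}

For a partition $\nu$ of $n$, let $W^\nu$ be the projective module induced from
$W^{\nu_1}\otimes W^{\nu_2}\otimes\cdots$, and put
$c_\nu(M)=\dim\Hom(W^\nu,M)$. The function $c_\nu$ is non-negative, and is
additive on short exact sequences.

We use the symmetric functions $m_\nu$, $s_\nu$, $P_\nu$ and
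$Q_\nu=2^{\ell(\nu)}P_\nu$ of \cite{Macdonald}, III.8, where $\ell(\nu)$ is the
number of parts of $\nu$. Recall that $Q_{(n)}=\sum_bs_{(n-b)}s_{(1^b)}$. Since
$W^\nu$ lifts to a projective $\h_n^{\mathcal O}$-module, $c_\nu(S^\lambda)$
may be computed over $\F(\bq)$, where Lemma~\ref{proj} gives
\begin{equation}\label{char}
c_\nu(S^\lambda)=\langle Q_{(\nu_1)}Q_{(\nu_2)}\cdots,s_\lambda\rangle .
\end{equation}

\begin{lemma}\label{pieri}
If $c_\nu(S^\lambda)\neq0$ then $\nu\trianglelefteq\lambda^H$. If
$\nu=\lambda^H$ then $c_\nu(S^\lambda)=2^{\ell(\nu)}$.
\end{lemma}
\begin{proof}
By \eqref{char} and the Pieri rules, $c_\nu(S^\lambda)$ counts the chains of
partitions
\[\varnothing=\lambda^0\subseteq\kappa^1\subseteq\lambda^1\subseteq\kappa^2
\subseteq\dots\subseteq\lambda^{\ell(\nu)}=\lambda\]
in which $\kappa^j/\lambda^{j-1}$ is a horizontal strip, $\lambda^j/\kappa^j$
is a vertical strip, and $|\lambda^j/\lambda^{j-1}|=\nu_j$. If $\lambda^j$
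contains $(j+1,j+1)$, then $\kappa^j$ contains $(j+1,j)$ and $\lambda^{j-1}$
contains $(j,j)$. By induction, therefore, $\lambda^j$ lies within the first
$j$ diagonal hooks of $\lambda$. This proves the first assertion.

If $\nu=\lambda^H$, then $\lambda^j/\lambda^{j-1}$ must be the whole $j$th
diagonal hook. The horizontal strip is the top row of this hook, with or
without its last node. So there are two choices for each $j$.
\end{proof}

\begin{theorem}\label{bound}
If $D^\mu$ is a composition factor of $S^\lambda$, then
$\mu\trianglelefteq\lambda^H$; in particular $\ell(\mu)\geq\ell(\lambda^H)$.
Moreover $[S^\lambda:D^{\lambda^H}]\leq1$.
\end{theorem}
\begin{proof}
Put $\ch M=\sum_\nu c_\nu(M)m_\nu$. The product
$\prod_{i,j}(1+X_iY_j)/(1-X_iY_j)$ has the two expansions
\[
\sum_\nu m_\nu(X)\,Q_{(\nu_1)}(Y)Q_{(\nu_2)}(Y)\cdots
=\sum_{\nu\ 2\text{-regular}}Q_\nu(X)P_\nu(Y).
\]
So \eqref{char} gives $\ch S^\lambda=\sum_\nu\langle P_\nu,s_\lambda\rangle
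Q_\nu$. Now $P_\nu$ is $s_\nu$ plus a combination of the $s_\kappa$ with
$\kappa\vartriangleleft\nu$. Thus for $\mu$ $2$-regular, $\ch S^\mu$ is $Q_\mu$
plus a combination of the $Q_\nu$ with $\nu\vartriangleright\mu$. By
unitriangularity of the decomposition matrix,
\[\ch D^\mu=\sum_{\nu\trianglerighteq\mu}a_\nu Q_\nu\qquad\text{with }a_\mu=1.\]
Let $\nu$ be maximal in the dominance order subject to $a_\nu\neq0$. Taking the
coefficient of $m_\nu$ gives $c_\nu(D^\mu)=2^{\ell(\nu)}a_\nu\neq0$. If $D^\mu$
is a composition factor of $S^\lambda$, then $c_\nu(S^\lambda)>0$, and so
$\mu\trianglelefteq\nu\trianglelefteq\lambda^H$ by Lemma~\ref{pieri}.

If in addition $\mu=\lambda^H$, then $\nu=\mu$ and
$c_\mu(D^\mu)=2^{\ell(\mu)}=c_\mu(S^\lambda)$. So $D^\mu$ occurs only once.
\end{proof}

As a first consequence we recover the known irreducibility of the rectangular
Specht modules (see~\cite{FL}).

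\begin{corollary}\label{rect}
If $a\geq m$ then $S^{(a^m)}\cong D^{(a+m-1,\,a+m-3,\,\dots,\,a-m+1)}$.
\end{corollary}
\begin{proof}
The label on the right equals both $(a^m)^R$ and $(a^m)^H$. Apply
Theorems~\ref{reg} and~\ref{bound}.
\end{proof}

\section{Thick hook partitions}
\subsection{Background}
Throughout this section we fix integers $a\geq m\geq1$ with $a\equiv m\pmod2$.
Our aim is to embed $S^{((a+b)^m)}$ in $S^{(a^m,m^b)}$ for every $b\geq 0$.

Let $V$ have basis $v_1,\dots,v_m$. Then $\h_n$ acts on $V^{\otimes n}$, with
$T_r$ acting in positions $r$ and $r+1$ by
\[
v_i\otimes v_j\mapsto\begin{cases}
q\,v_i\otimes v_j&\text{if }i=j,\\
v_j\otimes v_i&\text{if }i<j,\\
q\,v_j\otimes v_i+(q-1)\,v_i\otimes v_j&\text{if }i>j.\end{cases}
\]
If $\mu$ has at most $m$ parts, we embed $M^\mu$ in $V^{\otimes n}$ by sending
$x_\mu$ to $v_1^{\otimes\mu_1}\otimes\dots\otimes v_m^{\otimes\mu_m}$. Put
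\[\omega=(v_1\otimes\dots\otimes v_m)\,x_{(m)} .\]
Then $\omega\neq0$ and $\omega T_r=-\omega$ for $r<m$. The definition of the
Specht module becomes
\begin{equation}\label{tensor}
S^{(k^m)}=\omega^{\otimes k}\,\h_{km}.
\end{equation}

Write $R=S^{(a^m)}$. By Corollary~\ref{rect}, $R$ is simple and so self-dual.
By Lemma~\ref{present}, we may fix an $(a^m)$-singular generator
\[z\in R\subseteq V^{\otimes am}\]
for which the singularity conditions are defining relations.

\subsection{Preliminary results}
The partition $(a^m)$ has two addable nodes, and both have residue
$i\equiv m\pmod 2$. Let $\tau=(a+1,a^{m-1})$.

\begin{lemma}\label{tau}
The module $S^\tau$ is simple.
\end{lemma}
\begin{proof}
We may assume $m\geq2$. The only addable $i$-node of $\tau$ is $(m+1,1)$, so
$F_iS^\tau\cong S^{(a+1,a^{m-1},1)}$. This is simple, by
Corollary~\ref{allnodes} applied to $R$. Hence exactly one composition factor
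of $S^\tau$, counted with multiplicity, is not killed by $F_i$.

Suppose that $D^\mu$ is another, so that $\varphi_i(D^\mu)=0$. The removable
nodes of $\tau$ are $(1,a+1)$, of residue $i$, and $(m,a)$, of residue $0$. If
$i=0$, then $E_1S^\tau=0$, and Theorem~\ref{branch}(1) gives
$\varepsilon_0(D^\mu)=1$. If $i=1$, then $E_0^2S^\tau=0$, and
Theorem~\ref{branch}(1) gives $\varepsilon_1(D^\mu)=0$. In both cases the parts
of $\mu$ are odd, by Lemma~\ref{odd}. Since
$\tau\trianglelefteq\mu\trianglelefteq\tau^H$, there are exactly $m$ of them.
So $|\mu|\equiv m\pmod2$, whereas $|\tau|=am+1\equiv m+1\pmod 2$.
\end{proof}

\begin{lemma}\label{onenode}
Let $v\in V$.
\begin{enumerate}
\item The tensor $\omega\otimes v$ is $(m,1)$-singular.
\item The tensor $z\otimes v$ is $(a^m,1)$-singular.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may take $v=v_j$. Then
$(\omega\otimes v_j)\sigma_{1,1}=(v_1\otimes\dots\otimes v_m\otimes v_j)x_{(m+1)}$.
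The tensor in brackets has the form $uT_w$, where $u$ is the basis tensor with
the same indices in weakly increasing order. So the right hand side is
$\pm ux_{(m+1)}$. Two adjacent indices of $u$ are equal, say in positions $r$
and $r+1$. Then $u(1+T_r)=0$, and $x_{(m+1)}\in(1+T_r)\h_{m+1}$.

(2) Put $n=am$. We have to show that $(z\otimes v)\sigma_{m,1}=0$. Consider
$\Ind R=R\otimes_{\h_n}\h_{n+1}$ and the homomorphism
\[f:\Ind R\to V^{\otimes(n+1)},\qquad u\otimes h\mapsto(u\otimes v)h .\]
Let $\sigma=1+T_n+T_nT_{n-1}+\dots+T_nT_{n-1}\cdots T_{n-m+1}$. Its terms come
from distinct right cosets of $\sym n$, so $\omega^{\otimes a}\otimes\sigma$ is
a non-zero element of $\Ind R$. By (1), applied in the last $m+1$ positions, it
lies in the kernel of $f$. Now $\Ind R=F_iR$ has a simple socle by
Theorem~\ref{branch}(2). Therefore $f$ kills this socle.

Let $N$ be the submodule of $\Ind R$ generated by $z\otimes\sigma_{m,1}$. The
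quotient $(\Ind R)/N$ is generated by $z\otimes1$, with defining relations
saying that this element is $(a^m,1)$-singular. By Lemma~\ref{present} it is
isomorphic to $(S^{(a^m,1)})^*$. But $\Ind R$ has a filtration with factors
$S^\tau$ and $S^{(a^m,1)}$. So $N$ has the same composition factors as
$S^\tau$, and is simple by Lemma~\ref{tau}. Thus $N$ is the socle of $\Ind R$,
and $f(N)=0$.
\end{proof}

\subsection{Construction of the map}

\begin{proposition}\label{map}
Let $b\geq0$ and $\lambda=(a^m,m^b)$. Then
\[\theta=z\otimes\omega^{\otimes b}\]
is a non-zero $\lambda$-singular element of $S^{((a+b)^m)}$. Consequently
$S^{((a+b)^m)}$ embeds in $S^\lambda$.
\end{proposition}
\begin{proof}
Clearly $\theta\neq0$. As $z\in\omega^{\otimes a}\h_{am}$, equation
\eqref{tensor} shows that $\theta\in S^{((a+b)^m)}$. The conditions
$\theta T_r=-\theta$, and the conditions $\theta\sigma_{d,t}=0$ for $d<m$, are
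inherited from $z$ and $\omega$.

Let $m\leq d<m+b$ and $1\leq t\leq m$. Write
$\theta=\theta_1\otimes\omega\otimes\theta_2$, where
$\theta_1=z\otimes\omega^{\otimes(d-m)}$ occupies the first $d$ blocks. Let $X$
be the sum of the $T_w$ over all permutations $w$ of the first $t$ elements of
block $d+1$. Since $x_{(m)}\in\h_mx_{(t,1^{m-t})}$, we have
\[\theta=(\theta_1\otimes u\otimes\theta_2)X\qquad\text{for some }u\in V^{\otimes m}.\]
Now $X\sigma_{d,t}$ is the sum of the $T_w$ over the minimal right coset
representatives of $\sym{\lambda_d}$ in $\sym{\lambda_d+t}$. Factorising these
through the intermediate subgroup $\sym{\lambda_d+1}$ gives
$X\sigma_{d,t}=\sigma_{d,1}h$ for some $h$ in the Hecke algebra. By
Lemma~\ref{onenode}, using (2) if $d=m$ and (1) if $d>m$, we have
$(\theta_1\otimes v)\sigma_{d,1}=0$ for every $v\in V$. Hence
$\theta\sigma_{d,t}=0$.

Lemma~\ref{present} now provides a non-zero map
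$(S^\lambda)^*\to S^{((a+b)^m)}$. The target is simple and self-dual, so the
dual map is the required embedding.
\end{proof}

\subsection{Splitting}

\begin{theorem}\label{thick}
Let $\lambda=(a^m,m^b)$, where $m\geq1$ and $a-m$ and $b$ are positive and
even. Then $S^{((a+b)^m)}\cong D^{\lambda^H}$ is a proper direct summand of
$S^\lambda$. In particular, $S^\lambda$ is decomposable.
\end{theorem}
\begin{proof}
Put $C=S^{((a+b)^m)}$. We have $\lambda^H_j=a+b+m-2j+1$ for $1\leq j\leq m$, so
$C\cong D^{\lambda^H}$ by Corollary~\ref{rect}. Proposition~\ref{map} embeds
$C$ in $S^\lambda$. As $b$ is even, it also applies to
$\lambda'=((m+b)^m,m^{a-m})$, and embeds $C$ in $S^{\lambda'}$. By
\eqref{headsocle} there is a surjection $S^\lambda\to C$. The composite
$C\to S^\lambda\to C$ is non-zero, since $[S^\lambda:C]\leq1$ by
Theorem~\ref{bound}. So $C$ is a summand.

The first part of $\lambda^R$ is $\max(a+m-1,\,2m+b-1)$, which is less than
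$\lambda^H_1$. Thus $D^{\lambda^R}$ is a second composition factor.
\end{proof}

In a $2$-quotient separated partition, a repeated non-zero part is never
followed by a difference $\lambda_j-\lambda_{j+1}\geq2$ (see \cite{DF},
Section 8.2). So none of the partitions in Theorem~\ref{thick} with $m\geq2$ is
$2$-quotient separated. In contrast with the separated case, the Specht modules
need not be semisimple.

\begin{proposition}\label{notss}
The module $S^{(6,6,2,2)}$ is decomposable but not semisimple.
\end{proposition}
\begin{proof}
Let $\lambda=(6,6,2,2)$. Theorem~\ref{thick} gives decomposability. We have
$\lambda^R=(7,5,3,1)$, so $Y=S^{(4^4)}$ is a composition factor. If $S^\lambda$
were semisimple, then $Y$ would be a quotient of $(S^\lambda)^*$, and would
contain a non-zero $\lambda$-singular element. This element is $(6,6)$-singular
for $\h_{12}$. So $D^{(7,5)}\cong(S^{(6,6)})^*$ would embed in the restriction
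of $Y$ to $\h_{12}$, which is
\[E_1E_0E_1E_0Y\oplus E_0E_1^2E_0Y .\]
Each Specht factor of the first summand has a label containing the node
$(3,3)$, so this summand does not involve $D^{(7,5)}$, by Theorem~\ref{bound}.
The second is the sum of two copies of $E_0D$, where $D=S^{(4,4,3,2)}$ is
simple and $\varepsilon_0(D)=3$. The socle of $E_0D$ has $\varepsilon_0=2$,
whereas $\varepsilon_0(D^{(7,5)})=1$. This is a contradiction.
\end{proof}

\section{Semisimple Specht modules}
We can now decompose the modules of Bessenrodt, Bowman and Sutton.

\begin{theorem}\label{main}
Let $k\geq1$, and let $l\geq1$ be odd. Then
\begin{align*}
S^{\alpha_k}&\cong D^{\alpha_k^R}\oplus D^{(2k+3,\,2k+1,\,\dots,\,7,\,5)},\\
S^{\beta_l}&\cong D^{\beta_l^R}\oplus D^{(2l+3,\,2l+1,\,\dots,\,7,\,6,\,1)},
\end{align*}
where the final labels are $(5)$ when $k=1$ and $(6,1)$ when $l=1$.
\end{theorem}
\begin{proof}
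Put $K=k+2$ and $\alpha=\alpha_k$. Then $\alpha$ is the square $(K^K)$ with a
$2\times2$ corner removed, and $\alpha^H=(2K-1,2K-3,\dots,5)$. The two
removable nodes of $\alpha$ have residue $0$. So $E_1S^\alpha=0$, and
$E_0^2S^\alpha$ is filtered by two copies of $S^\gamma$, where
$\gamma=(K^{K-3},K-1,K-2,K-3)$.

We obtain $\gamma$ from $(K^K)$ by removing all removable $0$-nodes, then all
removable $1$-nodes, then all removable $0$-nodes. So $S^\gamma$ is simple, by
Corollaries~\ref{rect} and~\ref{allnodes}. By Theorem~\ref{branch}(3), exactly
one composition factor of $S^\alpha$, counted with multiplicity, has
$\varepsilon_0=2$.

Let $D^\mu$ be any other composition factor. The parts of $\mu$ are distinct,
they are odd by Lemma~\ref{odd}, and they are at most $2K-1$ by
Theorem~\ref{bound}. Their sum is $K^2-4$, while $1+3+\dots+(2K-1)=K^2$. The
missing odd numbers must therefore be $1$ and $3$, so $\mu=\alpha^H$. By
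Theorems~\ref{bound} and~\ref{thick}, this factor occurs exactly once and is a
direct summand. Its complement is simple, and is $D^{\alpha^R}$ because
$\alpha^R\neq\alpha^H$.

Now take $k=l$ odd. The addable $1$-nodes of $\alpha$ are $(1,l+3)$ and
$(l+3,1)$, and adding them gives $\beta_l$. So $F_1^2S^\alpha$ is filtered by
two copies of $S^{\beta_l}$. Both summands of $S^\alpha$ have $\varepsilon_1=0$
and $\varphi_1=2$. By Theorem~\ref{branch}(3), $F_1^2S^\alpha$ is semisimple of
length four. Hence $S^{\beta_l}$ is semisimple of length two.

The conormal $1$-nodes of $\alpha^H$ lie in rows $l$ and $l+1$, so one summand
has label $(2l+3,\dots,7,6,1)$. The first part of $\beta_l^R$ is
$\max(2l+1,l+3)<2l+3$, so the other summand is $D^{\beta_l^R}$.
\end{proof}

Let $d_{\lambda\mu}(v)$ be the coefficient of $\lambda$ in the canonical basis
vector $G(\mu)$ of the level one Fock space for $\widehat{\mathfrak{sl}}_2$.
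Then $d_{\mu\mu}(v)=1$, and $d_{\lambda\mu}(v)\in v\mathbb N[v]$ for
$\lambda\neq\mu$. It is zero unless $\lambda\trianglelefteq\mu$ and the two
partitions have the same $2$-core. For $2$-regular $\mu$, these are the graded
decomposition numbers of $\h_n$~\cite{BK}, and
$d_{\lambda'\mu}(v)=v^wd_{\lambda\mu}(v^{-1})$, where $w$ is the $2$-weight of
$\lambda$~\cite{LLT}. Since $\alpha_k$ and $\beta_l$ are self-conjugate, each
summand in Theorem~\ref{main} has graded multiplicity $v^{w/2}$. So the theorem
gives the graded decompositions as well.

We finish by showing that the number of summands is unbounded outside the
separated case.

\begin{lemma}\label{pure}
Suppose that there is an integer $s$ such that $d_{\lambda\mu}(v)\in\mathbb Nv^s$
for all $2$-regular $\mu$. Then $S^\lambda$ is semisimple.
\end{lemma}
\begin{proof}
Semisimplicity is unaffected by duality, so we may work with the graded Specht
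module of~\cite{BK}, whose composition factors all have shift $s$. The graded
Cartan numbers $\sum_\kappa d_{\kappa\mu}(v)d_{\kappa\nu}(v)$ lie in
$\delta_{\mu\nu}+v\mathbb N[v]$. So all composition factors in the radical of
the graded projective cover of this module have shift greater than $s$. The
radical therefore maps to zero.
\end{proof}

Fix $K\geq2$, and regard partitions with at most $K$ parts as $K$-tuples. Write
$\lambda+N$ for the result of adding $N$ to each entry, and put
\[\lambda^{[N]}=(N-\lambda_K,\dots,N-\lambda_1),\qquad\rho=(K-1,\dots,1,0).\]
We use three known facts.

First, for such partitions $d_{\lambda\mu}(v)$ is the parabolic
Kazhdan--Lusztig polynomial for the affine Weyl group of $\mathfrak{sl}_K$
attached to the points $\lambda+\rho$ and $\mu+\rho$ \cite{LT,VV}. These
polynomials are invariant under the diagram automorphism. Hence, whenever all
the labels are partitions,
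\begin{equation}\label{symm}
d_{\lambda\mu}(v)=d_{\lambda+N,\,\mu+N}(v)=d_{\lambda^{[N]}\mu^{[N]}}(v).
\end{equation}

Secondly, write $\kappa=\kappa^0+2\kappa^1$, where $\kappa^0$ and $\kappa^1$
are partitions and $(\kappa^0)'$ is $2$-regular. Put
$\widehat\kappa=2\rho+(\kappa^0_K,\dots,\kappa^0_1)+2\kappa^1$. By
\cite{Leclerc}, Theorem 2,
\begin{equation}\label{leclerc}
d_{\nu+(K-1),\,\widehat\kappa}(v)=v^{c}\,d_{\nu'\kappa'}(v^{-1}),
\end{equation}
where $c$ depends only on $K$ and the $2$-core of $\kappa$.

Thirdly, let $n$ be odd and $\xi=(n-b,1^b)$. By \cite{CMT}, for $2$-regular
$\mu$,
\begin{equation}\label{hook}
d_{\xi\mu}(v)=\begin{cases}
v^{\lfloor b/2\rfloor}&\text{if }\mu=(n-j,j),\ 0\leq j\leq\min(b,n-1-b),\
j\equiv b\ (\mathrm{mod}\ 2),\\
0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{square}
Let $\nu=(n-b,1^b)$, where $n$ is odd and $n\leq K$, and let
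$\lambda=\nu^{[K]}$ be its complement in the square $(K^K)$. Then $S^\lambda$
is a direct sum of
\[\left\lfloor\tfrac12\min(b,\,n-1-b)\right\rfloor+1\]
pairwise non-isomorphic simple modules. If this number exceeds $1$, then
$\lambda$ is not $2$-quotient separated.
\end{theorem}
\begin{proof}
Let $D^\mu$ be a composition factor of $S^\lambda$. As $\nu$ is a hook,
$\lambda$ contains the node $(K-1,K-1)$. So Theorem~\ref{bound} gives
$\ell(\mu)\geq K-1$ and $\mu_1\leq2K-1$, and $\ell(\mu)\leq K$ because
$\mu\trianglerighteq\lambda$. Hence $\pi=\mu^{[2K-1]}$ is a strictly decreasing
$K$-tuple of non-negative integers. By \eqref{symm},
\[d_{\lambda\mu}(v)=d_{\nu+(K-1),\,\pi}(v).\]

We claim that $\pi=\widehat\kappa$ for a partition $\kappa$. For any partition
$\eta$ with at most $K$ parts,
\[
\widehat\eta_j-\widehat\eta_{j+1}
=2-(\eta^0_{K-j}-\eta^0_{K-j+1})+2(\eta^1_j-\eta^1_{j+1}),\qquad
\widehat\eta_K=\eta_K+\eta^0_1-\eta^0_K .
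\]
These equations show that $\eta\mapsto\widehat\eta$ is injective, and that
$\pi+N=\widehat\eta$ for some $\eta$ when $N$ is large. Take $N$ even. By
\eqref{symm} and \eqref{leclerc}, $d_{(\nu+N)'\eta'}(v)\neq0$. Thus
$\eta\trianglelefteq\nu+N$, which forces $\eta_K\geq N$. So
$\kappa=\eta-N$ is a partition of $n$ with $\widehat\kappa=\pi$, as claimed.

For any partition $\kappa$ of $n$ we have
$\widehat\kappa_1=2K-2+\kappa^0_K+2\kappa^1_1$, with $\kappa^0_K\leq1$. This is
at most $2K-1$ exactly when $\kappa^1$ is empty, that is, when $\kappa'$ is
$2$-regular. Hence the possible labels $\mu$ are the partitions
$\widehat\kappa^{\,[2K-1]}$ with $\kappa'$ $2$-regular. For each of these,
\[d_{\lambda\mu}(v)=v^c\,d_{\nu'\kappa'}(v^{-1}),\]
and $c$ is the same for all the non-zero terms. Now \eqref{hook}, applied to
$\xi=\nu'$, shows that the non-zero $d_{\lambda\mu}(v)$ all equal the same
power of $v$, and that their number is as stated. Lemma~\ref{pure} shows that
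$S^\lambda$ is semisimple.

If there are at least two summands, then $\nu$ has at most $K-2$ rows and at
most $K-2$ columns. So $\lambda_1=\lambda_2$ and $\lambda_K\geq2$, and
$\lambda$ is not $2$-quotient separated.
\end{proof}

\end{document}
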